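\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\MS}{{\mathrm M_{\mathrm S}}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title[On a.e. convergence of sparse grid projections]{On almost everywhere convergence of sparse grid spline projections and the maximal hyperbolic cross multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the orthogonal projection onto the sparse grid space of level $n$ formed by tensor product splines of arbitrary orders on $[0,1]^d$. Whether $\sup_n|P_nf|$ is bounded in $L_p$ is the discrete counterpart of a question of Dappa and Trebels on the hyperbolic cross multiplier. General methods bound the maximum over $N$ levels by a power of $\log N$. We first prove the bound $(\log\log N)^{(d-1)/2}$, for $1<p<\infty$ and for any $N$ nested generalized sparse grids.

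For the standard sparse grids in the plane, we then use an entropy argument to lower the bound to $(\log\log\log N)^{1/2}$. In particular, $\log\log\log n$ is a Weyl multiplier for the almost everywhere convergence of $P_nf$. The same estimates hold for step hyperbolic cross sums of Fourier series and for the maximal hyperbolic cross multiplier over $N$ dyadic scales. A bound independent of $N$ remains open.
\end{abstract}

\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction and Main results}\label{sec:intro}

A tensor product spline space of mesh width $2^{-n}$ in $d$ variables has about $2^{nd}$ degrees of freedom, which is too many for most high-dimensional computations. The usual remedy is to take the sum of the spaces with mesh widths $2^{-i_1},\dots,2^{-i_d}$ over $i_1+\dots+i_d\le n$. The resulting \emph{sparse grid} or \emph{hyperbolic cross} space has dimension about $n^{d-1}2^n$. Such spaces are a basic tool in numerical integration, regression and the solution of partial differential equations (see \cite{BG,DTU}).

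For full grids, pointwise convergence of orthogonal projections is well understood. Building on Shadrin's theorem \cite{Shadrin}, Passenbrunner and Shadrin \cite{PS} proved almost everywhere (a.e.) convergence for integrable functions of one variable. Passenbrunner and Prochno \cite{PP} showed that $L(\log^+L)^{d-1}$ is the optimal class for tensor products, and Passenbrunner \cite{P21} showed that $L_1$ suffices for nested partitions. These proofs dominate the projections by averages over rectangles. This cannot work for sparse grids, where even the projections onto piecewise constants are not uniformly bounded on $L_\infty$.

The corresponding question in Fourier analysis is an old one. For $\mathfrak m\in C_c^\infty(\bR)$, let
\begin{equation}\label{eq:mult}
\widehat{T_tf}(\xi)=\mathfrak m\big(t|\xi_1\cdots\xi_d|\big)\widehat f(\xi),\qquad t>0 .
\end{equation}
If $\mathfrak m(0)\neq0$, it is not known whether $\sup_t|T_tf|$ satisfies any $L_p$-bound, even for $d=2$. The question was posed by Dappa and Trebels \cite{DT} and by Seeger and Wright \cite{SW}. Saari and Thiele \cite{ST} obtained bounds for a truncated operator in which $t$ is a Lipschitz function of the point. Without such an assumption, the natural measure of progress is the growth of the norm when $t$ ranges over $N$ dyadic scales. The Rademacher--Menshov argument gives $\log N$. The maximal function of $N$ Mikhlin multipliers has norm at most of order $(\log N)^{1/2}$ \cite{GHS}, and that of $N$ Marcinkiewicz multipliers at most of order $(\log N)^{d/2}$ \cite{Honzik}. Both bounds are sharp \cite{CGHS,Honzik}, and growth of order $(\log N)^{1/2}$ does occur when the hyperbolas are replaced by lines through the origin \cite{Karagulyan}. To our knowledge, no bound below a power of $\log N$ was available for the hyperbolic cross.

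We show that the hyperbolic cross behaves far better than these examples suggest. Call $\Lambda\subset\bN_0^d$ a \emph{lower set} if $\mathbf 0\le\bj\le\bi\in\Lambda$ implies $\bj\in\Lambda$. For finite $\Lambda$, let $P_\Lambda$ be the orthogonal projection onto the sum, over $\bi\in\Lambda$, of the spaces of tensor product splines of orders $(k_1,\dots,k_d)$ with mesh widths $2^{-i_1},\dots,2^{-i_d}$. We write $P_n$ if $\Lambda=\{\bi:i_1+\dots+i_d\le n\}$. Put $\ell_1(t)=\log(e+t)$, $\ell_2=\ell_1\circ\ell_1$ and $\ell_3=\ell_1\circ\ell_2$. Our first result holds in every dimension and covers anisotropic and dimension-adaptive sparse grids.

\begin{thm}\label{thm:all}
Let $d\ge2$, $1<p<\infty$, and let $\Lambda_0\subset\dots\subset\Lambda_N$ be finite lower sets. Then
\[
\Big\|\max_{0\le n\le N}|P_{\Lambda_n}f|\Big\|_p\le C\,\ell_2(N)^{(d-1)/2}\|f\|_p,
\]
where $C$ depends only on $p$, $d$ and the spline orders.
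\end{thm}

In the planar case, which is the one considered in \cite{ST}, we gain a further logarithm.

\begin{thm}\label{thm:plane}
Let $d=2$ and $1<p<\infty$. Then, for all $m,N\in\bN_0$,
\[
\Big\|\max_{m\le n\le m+N}|P_nf|\Big\|_p\le C\,\ell_3(N)^{1/2}\|f\|_p,
\]
where $C$ depends only on $p$ and the spline orders.
\end{thm}

Set $\omega_2=\ell_3^{1/2}$ and $\omega_d=\ell_2^{(d-1)/2}$ for $d\ge3$.

\begin{cor}\label{cor:ae}
Let $d\ge 2$. We have $P_nf\to f$ a.e. in each of the following cases:
\begin{enumerate}
\item $f\in L_2$ and $\sum_{n\ge1}\omega_d(n)^2\|P_nf-P_{n-1}f\|_2^2<\infty$,
\item $f\in L_p$, $1<p<\infty$, and $\|f-P_nf\|_p=O(\omega_d(n)^{-1-\varepsilon})$ for some $\varepsilon>0$.
\end{enumerate}
Moreover, $P_nf=o(\omega_d(n))$ a.e. for every $f\in L_2$.
\end{cor}

For $d=2$, Jackson's inequality shows that (ii) holds as soon as the $L_p$-modulus of continuity of $f$ is $O\big((\log\log\log\log(1/t))^{-1/2-\varepsilon}\big)$. The three statements above remain true if $P_\Lambda$ is the partial sum of the multiple Fourier series over the dyadic frequency blocks indexed by $\Lambda$. For the multiplier \eqref{eq:mult}, we obtain the following.

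\begin{thm}\label{thm:mult}
Let $d\ge2$, $1<p<\infty$ and $\mathfrak m\in C_c^\infty(\bR)$. Then, for all $a>0$, $N\in\bN$ and Schwartz functions $f$,
\[
\Big\|\sup_{a\le t\le 2^Na}|T_tf|\Big\|_{L_p(\bR^d)}\le C_{p,d,\mathfrak m}\,\omega_d(N)\|f\|_{L_p(\bR^d)}.
\]
\end{thm}

We do not remove the factor $\omega_d(N)$, so the question of Dappa and Trebels is not settled here. However, a planar example in which the norm is as large as $A$ must involve at least $\exp\exp\exp(cA^2)$ dyadic scales.

Section \ref{sec:prelim} collects notation and two martingale inequalities. Sections \ref{sec:all} and \ref{sec:plane} prove Theorems \ref{thm:all} and \ref{thm:plane} for the Haar system. In Section \ref{sec:ae}, we pass to splines and Fourier expansions and complete all proofs. Section \ref{sec:final} contains remarks and an open problem.

\section{Notation and Preliminaries}\label{sec:prelim}

Here we fix the notation, adapt two classical martingale inequalities to our needs, and define the spline spaces.

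\subsection{General notation}

Boldface letters denote multi-indices, ordered coordinatewise. We write $\chi_B$ for the characteristic function and $|B|$ for the measure of a set $B$. The constants $C,c>0$ may change from line to line. They depend only on $p$, $d$, the spline orders and $\mathfrak m$.

For $i\ge0$, let $E_i$ be the operator of averaging over the dyadic subintervals of $[0,1)$ of length $2^{-i}$. Let $E_i=0$ for $i<0$, and let $D_i=E_i-E_{i-1}$. A superscript $(\mu)$ means that an operator acts in the variable $x_\mu$. We put
\[
E_\bi=E^{(1)}_{i_1}\cdots E^{(d)}_{i_d},\qquad D_\bi=D^{(1)}_{i_1}\cdots D^{(d)}_{i_d},\qquad H_\Lambda=\sum_{\bi\in\Lambda}D_\bi .
\]
Thus $H_\Lambda=P_\Lambda$ for splines of order one. The rectangles over which $E_\bi$ averages are said to be of \emph{generation} $\bi$, and $\MS f=\sup_\bi E_\bi|f|$ is the dyadic strong maximal function.

For a sequence of functions, write $\|(f_k)\|_{p,2}=\|(\sum_k|f_k|^2)^{1/2}\|_p$. For $1<p<\infty$, the Fefferman--Stein inequality and the Hilbert space valued square function inequality (see \cite{HNVW}) give
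\begin{equation}\label{eq:standard}
\begin{gathered}
\|(\MS f_k)\|_{p,2}\le C\|(f_k)\|_{p,2},\\
c\|(f_k)\|_{p,2}\le\|(D^{(\mu)}_if_k)_{k,i}\|_{p,2}\le C\|(f_k)\|_{p,2}.
\end{gathered}
\end{equation}
Iterating the second line over $\mu$ shows that
\begin{equation}\label{eq:blocks}
\|(H_{\Gamma_{k,l}}f_k)_{k,l}\|_{p,2}\le C\|(f_k)\|_{p,2}
\end{equation}
whenever, for each $k$, the sets $\Gamma_{k,l}\subset\bN_0^d$ are pairwise disjoint.

If $\Lambda$ is finite, then $H_\Lambda=H_\Lambda E_\bi$ for large $\bi$. In the rest of this section and in Sections \ref{sec:all} and \ref{sec:plane}, we may therefore take all functions to which Haar operators are applied to be real dyadic step functions, and all sets to be finite unions of dyadic cubes.

\subsection{Two martingale inequalities}

Both lemmas use the fact that, for $i\geq1$, the function $|D_ig|$ is constant on dyadic intervals of length $2^{1-i}$. The first is a form of the inequality of Chang, Wilson and Wolff \cite{CWW}, which was introduced into the study of maximal multipliers in \cite{GHS}.

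\begin{lem}\label{lem:exp}
Let $Q$ be a rectangle of generation $\bq$. Suppose that $E^{(\mu)}_{q_\mu}g=0$ and $(\sum_{i>q_\mu}|D_i^{(\mu)}g|^2)^{1/2}\le G$. Then, for $0<\delta\le1/2$,
\[
\big|\big\{x\in Q:|g|>C\sqrt{\log(1/\delta)}\,(G+\delta E_\bq G)\big\}\big|\le\delta|Q|.
\]
\end{lem}

\begin{proof}
Using $\cosh t\le e^{t^2/2}$ for one difference after another, we obtain $\int_Q\exp(sg-s^2G^2/2)\le|Q|$ for all $s\in\bR$. Hence, for $a,t>0$,
\[
|\{x\in Q:|g|>ta,\ G\le a\}|\le2e^{-t^2/2}|Q|.
\]
Let $b$ be the mean of $G$ over $Q$; we may assume $b>0$. Apply the last inequality with $a_l=2^l\delta b$ for $0\le l\le l_0=\lceil\log_2(2/\delta^2)\rceil$. The set where $G>a_{l_0}$ has measure at most $\delta|Q|/2$. At any other point, the least $l$ with $G\le a_l$ satisfies $a_l\le2(G+\delta b)$. It remains to choose $t=C\sqrt{\log(1/\delta)}$ so that $2(l_0+1)e^{-t^2/2}\le\delta/2$.
\end{proof}

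The second lemma says that a function is small on any set on which its square function is small. It comes from the good-$\lambda$ method \cite{Burkholder}, applied one variable at a time as in \cite{Pipher}.

\begin{lem}\label{lem:local}
If $\int_B\sum_\bi|D_\bi g|^2\le\delta\|g\|_2^2$, then $\int_B|g|^2\le C\delta^{2^{-d}}\|g\|_2^2$.
\end{lem}

\begin{proof}
First let $h$ be an $\ell_2$-valued function of one variable. Put $s_i=(\sum_{j\le i}|D_jh|^2)^{1/2}$, $s=\sup_is_i$ and $h^*=\sup_i|E_ih|$. Given $t>0$ and $0<\varepsilon\le1$, let $\nu$ be the first $i$ with $|E_ih|>t$. The martingale transform $\tilde h=\sum_{i\ge1}\chi_{\{\nu<i,\,s_i\le\varepsilon t\}}D_ih$ satisfies $\|\tilde h\|_2^2\le\varepsilon^2t^2|\{h^*>t\}|$. Where $|h|>3t$ and $s\le\varepsilon t$, we have $\tilde h=h-E_\nu h$ and $|E_\nu h|\le2t$. Therefore
\[
|\{|h|>3t,\ s\le\varepsilon t\}|\le\varepsilon^2|\{h^*>t\}|.
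\]
Integration in $t$ and Doob's inequality give, for any set $B'\subset[0,1)$,
\begin{equation}\label{eq:goodlambda}
\int_{B'}|h|^2\le9\varepsilon^{-2}\int_{B'}s^2+36\varepsilon^2\|h\|_2^2 .
\end{equation}

Now let $\|g\|_2=1$ and $X_\mu=\int_B\sum_{i_1,\dots,i_\mu}|D^{(1)}_{i_1}\cdots D^{(\mu)}_{i_\mu}g|^2\le1$. Applying \eqref{eq:goodlambda} in $x_\mu$ and integrating in the other variables, we get $X_{\mu-1}\le9\varepsilon^{-2}X_\mu+36\varepsilon^2$. Thus $X_{\mu-1}\le45X_\mu^{1/2}$. Since $X_d\le\delta$ and $X_0=\int_B|g|^2$, the lemma follows.
\end{proof}

\subsection{Sparse grid spline spaces}\label{subsec:splines}

Fix an order $k$, and let $\mathcal S_i$, $i\ge0$, be the space of splines of order $k$ on $[0,1]$ with simple interior knots $l2^{-i}$. These spaces increase with $i$. Let $W_i$ be the orthogonal projection onto $\mathcal S_i\ominus\mathcal S_{i-1}$, where $\mathcal S_{-1}=\{0\}$. Using the order $k_\mu$ in the variable $x_\mu$, we have, for each finite lower set $\Lambda$,
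\begin{equation}\label{eq:P}
P_\Lambda=\sum_{\bi\in\Lambda}W_\bi,\qquad W_\bi=W^{(1)}_{i_1}\cdots W^{(d)}_{i_d}.
\end{equation}
Orthonormal spline systems are unconditional in $L_p$ for $1<p<\infty$. For dyadic knots this is due to Bo\v ckarev and Ciesielski; see \cite{P14} for the general theorem. By Khinchin's inequality,
\begin{equation}\label{eq:LP}
\|(W_if)_i\|_{p,2}\le C\|f\|_p,\qquad1<p<\infty .
\end{equation}

\section{The maximal inequality in arbitrary dimension}\label{sec:all}

In this section, we prove Theorem \ref{thm:all} for the Haar system. The induction on $d$ requires a vector-valued statement.

\begin{thm}\label{thm:haar}
Let $d\ge1$ and $1<p<\infty$. For each $k$ in a finite set, let $\Lambda^k_0\subset\dots\subset\Lambda^k_N$ be finite, possibly empty, lower sets. Then
\[
\Big\|\Big(\max_n|H_{\Lambda_n^k}f_k|\Big)_k\Big\|_{p,2}\le C\,\ell_2(N)^{(d-1)/2}\|(f_k)\|_{p,2}.
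\]
\end{thm}

The idea is to start at the index where the maximum is attained and to wait until the partial sum returns to a moderate size. The points that are still waiting at step $n$ occupy only a tiny part of each rectangle used at that step. This makes the increment over the waiting period small.

Fix one chain $\Lambda_0\subset\dots\subset\Lambda_N$ and write $H_n=H_{\Lambda_n}$. A set $B$ is \emph{$(\delta,n)$-thin} if $E_\bi\chi_B\le\delta$ for all $\bi\in\Lambda_n$. A \emph{strip} $(\sigma,\tau]$ is given by two functions $\sigma\le\tau$ on $[0,1)^d$ with values in $\{0,\dots,N\}$. It is \emph{$\delta$-thin} if, for every $n$, the set $\{\sigma<n\le\tau\}$ is $(\delta,n)$-thin. With a strip we associate the linear operator
\[
H_{(\sigma,\tau]}f(x)=H_{\tau(x)}f(x)-H_{\sigma(x)}f(x).
\]
Finally, let
\[
Gf=\MS f+\sum_{\mu=1}^d\bigg(\sum_{i\ge0}\Big(\MS\max_n|H_nD_i^{(\mu)}f|\Big)^2\bigg)^{1/2}.
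\]
The two steps just described take the following form.

\begin{prop}\label{prop:pointwise}
For every $f$ and $0<\delta\le1/2$, there is a $\delta$-thin strip $(\sigma,\tau]$ such that
\begin{align*}
\max_n|H_nf|\le{}&C\sqrt{\log(1/\delta)}\,\MS Gf+|H_{(\sigma,\tau]}f|\\
&+|H_Nf|+\Big(\sum_{n=1}^N|H_nf-H_{n-1}f|^2\Big)^{1/2}.
\end{align*}
\end{prop}

\begin{prop}\label{prop:thin}
Let $1<p<\infty$, $0<\delta\le1$, and let $(\sigma_k,\tau_k]$ be $\delta$-thin for the $k$-th chain. Then
\[
\|(H_{(\sigma_k,\tau_k]}f_k)\|_{p,2}\le C\delta^{\gamma}\ell_1(N)\|(f_k)\|_{p,2}
\]
for some $\gamma=\gamma(p,d)\in(0,1)$. For $p=2$, one can take $\gamma=2^{-d-1}$.
\end{prop}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:haar}]
For $d=1$, each $H_\Lambda$ is one of the operators $E_i$, so the assertion follows from \eqref{eq:standard}. Let $d\ge2$. On the range of $D_i^{(\mu)}$, the operator $H_\Lambda$ acts in the other $d-1$ variables, as the Haar projection associated with the section $\{\bi\in\Lambda:i_\mu=i\}$. The sections of a chain of lower sets again form such a chain. We apply the induction hypothesis, for fixed $x_\mu$, to the family $(D_i^{(\mu)}f_k)_{k,i}$. Together with \eqref{eq:standard}, this gives
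\begin{equation}\label{eq:G}
\|(\MS Gf_k)\|_{p,2}\le C\,\ell_2(N)^{(d-2)/2}\|(f_k)\|_{p,2},
\end{equation}
where $Gf_k$ is formed with the $k$-th chain. Now apply Proposition \ref{prop:pointwise} to each $f_k$ with $\delta=(2\ell_1(N))^{-1/\gamma}$. The first term is estimated by \eqref{eq:G} and $\log(1/\delta)\le C\ell_2(N)$. The second is estimated by Proposition \ref{prop:thin}, and the last two by \eqref{eq:blocks}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
We claim that, for a suitable $C$, the set
\[
B_n=\big\{|H_nf|>C\sqrt{\log(1/\delta)}\,\MS Gf\big\}
\]
is $(\delta,n)$-thin. Let $Q$ be a rectangle of generation $\bq\in\Lambda_n$. Since $\Lambda_n$ is a lower set, $E_\bq H_n=E_\bq$. Hence
\begin{equation}\label{eq:split}
H_nf=E_\bq f+\sum_{\mu=1}^dg_\mu,\qquad g_\mu=E^{(1)}_{q_1}\cdots E^{(\mu-1)}_{q_{\mu-1}}\big(I-E^{(\mu)}_{q_\mu}\big)H_nf .
\end{equation}
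Here $|E_\bq f|\le Gf$, $E^{(\mu)}_{q_\mu}g_\mu=0$ and $|D_i^{(\mu)}g_\mu|\le\MS(H_nD_i^{(\mu)}f)$. So Lemma \ref{lem:exp} applies to each $g_\mu$, with the majorant $Gf$ and with $\delta/d$ in place of $\delta$. As $Gf$ and $E_\bq Gf$ are both at most $\MS Gf$, the claim follows.

Let $\sigma(x)$ be the first index at which $|H_nf(x)|$ is maximal. Let $\tau(x)$ be the largest index in $[\sigma(x),N]$ such that $x\in B_n$ for all $\sigma(x)<n\le\tau(x)$. By the claim, $(\sigma,\tau]$ is $\delta$-thin. We have $|H_\sigma f|\le|H_{(\sigma,\tau]}f|+|H_\tau f|$. At each point $x$, either $\tau(x)=N$, or $x\notin B_{\tau(x)+1}$. In the second case we use $|H_\tau f|\le|H_{\tau+1}f|+|H_{\tau+1}f-H_\tau f|$. The stated inequality follows in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
We suppress the index $k$. Decompose the interval $(\sigma(x),\tau(x)]$ into maximal intervals of the form $K=(a2^l,(a+1)2^l]$ with $a,l\in\bN_0$. At most two intervals of each length occur. Let $B_K$ be the set of points $x$ for which $K$ occurs, and let $f_K=\sum_{n\in K}(H_n-H_{n-1})f$. Then
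\[
H_{(\sigma,\tau]}=\sum_{2^l\le N}Z_l,\qquad Z_lf=\sum_{|K|=2^l}\chi_{B_K}f_K,\qquad|Z_lf|^2\le2\sum_{|K|=2^l}\chi_{B_K}|f_K|^2 .
\]
By \eqref{eq:blocks}, the linear operator $Z_l$ is bounded in the norm $\|\cdot\|_{q,2}$ for every $1<q<\infty$, uniformly in $l$.

If $D_\bi f_K\neq0$, then $\bi\in\Lambda_n$ for some $n\in K$, and $B_K\subset\{\sigma<n\le\tau\}$. Therefore
\[
\int_{B_K}|D_\bi f_K|^2=\int(E_\bi\chi_{B_K})|D_\bi f_K|^2\le\delta\|D_\bi f_K\|_2^2 .
\]
Lemma \ref{lem:local} and the orthogonality of the functions $f_K$ with $|K|=2^l$ yield $\|Z_lf\|_2^2\le C\delta^{2^{-d}}\|f\|_2^2$. We conclude by interpolating and summing over $l$.
\end{proof}

\section{The planar case}\label{sec:plane}

In this section, $d=2$, $m\ge0$, $N\ge1$, and $H_n=\sum_{i+j\le n}D_{(i,j)}$. The chain is indexed by the level $n\in\{m,\dots,m+N\}$, and thin sets and strips refer to this indexing. We prove Theorem \ref{thm:plane} for the Haar system.

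\begin{thm}\label{thm:haar2}
For $1<p<\infty$, we have
\[
\Big\|\max_{m\le n\le m+N}|H_nf|\Big\|_p\le C\,\ell_3(N)^{1/2}\|f\|_p.
\]
\end{thm}

The point is that $\ell_1(N)$ can be replaced by $\ell_2(N)$ in the estimate for thin strips.

\begin{prop}\label{prop:thin2}
If $0<\delta\le1/2$ and $(\sigma,\tau]$ is $\delta$-thin, then
\[
\|H_{(\sigma,\tau]}f\|_{L_{2,\infty}}\le C\delta^{1/7}\ell_2(N)\|f\|_2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:haar2}]
By Theorem \ref{thm:haar}, the operator $H_{(\sigma,\tau]}$ has norm at most $C_q\ell_2(N)$ on each $L_q$, $1<q<\infty$. Marcinkiewicz interpolation with Proposition \ref{prop:thin2} shows that, for a $\delta$-thin strip,
\[
\|H_{(\sigma,\tau]}f\|_p\le C\delta^{\gamma}\ell_2(N)\|f\|_p
\]
with $\gamma=\gamma(p)\in(0,1)$, if $p\ne2$. Another interpolation covers $p=2$. Now apply Proposition \ref{prop:pointwise} with $\delta=(2\ell_2(N))^{-1/\gamma}$, and use \eqref{eq:G} and \eqref{eq:blocks}.
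\end{proof}

To prove Proposition \ref{prop:thin2}, we cut each strip only once. Let $2^r$ be the least power of two exceeding $N$. For an integer $v\in[m,m+N]$, let $w(v)$ be the largest power of two not exceeding $2^r$ that divides $v-m$. Choose $\theta(x)\in[\sigma(x),\tau(x)]$ with $w(\theta(x))$ maximal. Then
\begin{equation}\label{eq:theta}
\theta-w(\theta)<\sigma\le\theta\le\tau<\theta+w(\theta).
\end{equation}
For each $n$, the set $\Theta(n)=\{v:|n-v|<w(v)\}$ contains at most two points with any given value of $w$. So it has at most $L=2(r+1)\le C\ell_1(N)$ elements. We fix
\[
\eta=(\delta/2L)^9,\qquad\lambda=\log(1/\eta)\ge2 .
\]

Both halves of the strip will be modified, and the modifications are controlled by the following observation. Suppose that, for a strip $(\rho,\rho']$ and every $n$,
\begin{equation}\label{eq:cover}
\{\rho<n\le\rho'\}\text{ is covered by at most $L$ sets that are $(\eta,n-1)$-thin.}
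\end{equation}
A rectangle of generation $(i,j)$ with $i+j=n\geq1$ is half of one with $i+j=n-1$. Hence the strip is $2L\eta$-thin, where $2L\eta\le(\delta/2L)^8\le\delta$. Proposition \ref{prop:thin} with $\gamma=1/8$ then gives
\begin{equation}\label{eq:error}
\|H_{(\rho,\rho']}f\|_2\le C\delta\|f\|_2 .
\end{equation}

The two halves are estimated by different methods.

\begin{lem}\label{lem:first}
We have $\|H_{(\sigma,\theta]}f\|_2\le C\lambda^{1/2}\delta^{1/6}\|f\|_2$.
\end{lem}

\begin{lem}\label{lem:second}
For every set $Y$, we have $\big|\int_YH_{(\theta,\tau]}f\big|\le C\lambda\delta^{1/2}\|f\|_2|Y|^{1/2}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:thin2}]
Taking $Y=\{\pm H_{(\theta,\tau]}f>s\}$ in Lemma \ref{lem:second} gives a weak type $(2,2)$ estimate for the second half. Adding Lemma \ref{lem:first}, we obtain the bound $C\lambda\delta^{1/6}$, and $\lambda\le C\ell_2(N)\log(e/\delta)$.
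\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
For integers $m\le t\le v\le m+N$, put
\[
A_{t,v}=\sum_{\mu=1}^2\Big(\sum_{j\ge0}\max_{t\le a\le b\le v}\big|(H_b-H_a)D_j^{(\mu)}f\big|^2\Big)^{1/2},\qquad A=A_{m,m+N}.
\]
We have $H_bD_j^{(2)}=E^{(1)}_{b-j}D_j^{(2)}$, and likewise with the variables interchanged. So Doob's inequality gives $\|A\|_2\le C\|f\|_2$.

\vskip1mm
\noindent\textbf{Step 1:} We dominate the increment by $A_{\sigma,\theta}$. Let $g=(H_v-H_t)f$, and let $Q$ have generation $\bq$ with $q_1+q_2=t$. Then $E_\bq g=0$, so
\[
g=g_1+g_2,\qquad g_1=(I-E^{(1)}_{q_1})g,\qquad g_2=E^{(1)}_{q_1}(I-E^{(2)}_{q_2})g .
\]
For $i>q_1$, we have $D_i^{(1)}g_1=(H_v-H_t)D_i^{(1)}f$. For $j>q_2$, we have $t-j<q_1$, and therefore $D_j^{(2)}g_2=(H_b-H_t)D_j^{(2)}f$ with $b=\min(v,q_1+j)\in[t,v]$. Thus Lemma \ref{lem:exp} applies to $g_1$ and $g_2$ with the majorant $A_{t,v}$. It shows that
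\[
B_{t,v}=\big\{|H_vf-H_tf|>C\lambda^{1/2}(A_{t,v}+\eta\,\MS A)\big\}
\]
has density at most $\eta$ in every such $Q$. By averaging, $B_{t,v}$ is $(\eta,t)$-thin.

Let $\sigma'(x)$ be the first $t\ge\sigma(x)$ with $x\notin B_{t,\theta(x)}$. Then $\sigma'\le\theta$, because $B_{v,v}$ is empty. If $\sigma(x)<n\le\sigma'(x)$, then $x\in B_{n-1,\theta(x)}$, and $\theta(x)\in\Theta(n-1)$ by \eqref{eq:theta}. So $(\sigma,\sigma']$ satisfies \eqref{eq:cover}, hence \eqref{eq:error}, while
\[
|H_{(\sigma',\theta]}f|\le C\lambda^{1/2}(A_{\sigma,\theta}+\eta\,\MS A).
\]

\vskip1mm
\noindent\textbf{Step 2:} It remains to show that $\|A_{\sigma,\theta}\|_2\le C\delta^{1/6}\|f\|_2$. By symmetry and orthogonality, it suffices to fix $j$ and functions $a,b$ with $\sigma\le a\le b\le\tau$, and to prove
\begin{equation}\label{eq:oneparam}
\|H_{(a,b]}h\|_2\le C\delta^{1/6}\|h\|_2,\qquad h=D_j^{(2)}f .
\end{equation}
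Write $\mathbb E_i=E_{(i,j)}$ and $U_i=\{a<i+j\le b\}$. Then $H_{(a,b]}h=\sum_{i\ge0}\chi_{U_i}(\mathbb E_i-\mathbb E_{i-1})h$. For a function $\varphi$, let $\varphi_i=\chi_{U_i}\varphi$. Summation by parts, as in the method of Kolmogorov, Seliverstov and Plessner, gives
\begin{align*}
\Big\|\sum_{i\ge0}(\mathbb E_i-\mathbb E_{i-1})\varphi_i\Big\|_2^2
&=\sum_{i\ge0}\big(\|\mathbb E_i\varphi_i\|_2^2-\|\mathbb E_i\varphi_{i+1}\|_2^2\big)\\
&=\sum_{i\ge0}\big\langle\mathbb E_i(\varphi_i+\varphi_{i+1}),\varphi_i-\varphi_{i+1}\big\rangle .
\end{align*}
We have $\sum_i|\varphi_i-\varphi_{i+1}|\le2|\varphi|$. By thinness, $\mathbb E_i\chi_{U_i}\le\delta$ and $\mathbb E_i\chi_{U_{i+1}}\le\delta$. So H\"older's inequality bounds the last sum by
\[
4\delta^{1/3}\int\big(\MS|\varphi|^{3/2}\big)^{2/3}|\varphi|\le C\delta^{1/3}\|\varphi\|_2^2 .
\]
By duality, this proves \eqref{eq:oneparam}.
\end{proof}

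This argument does not apply to the second half. For $v<t$, the function $(H_t-H_v)f$ need not have mean zero on rectangles of level $t$. We use instead an entropy functional adapted to the hyperbolic cross. Let
\[
\kappa=1/\lambda\le1/2,\qquad\Phi(t)=t^{1+\kappa}.
\]
For $u\ge0$, write $u_{i,j}=E_{(i,j)}u$, which is zero if an index is negative, and $\bar u_{i,j}=u_{\max(i-1,0),\max(j-1,0)}$. Define
\begin{align*}
\Psi_n(u)&=\sum_{j=0}^n\int\big(\Phi(u_{n-j,j})-\Phi(u_{n-j,j-1})\big),\\
K_n(u)&=\sum_{j=0}^n\big(\Phi'(u_{n-j,j})-\Phi'(u_{n-j,j-1})\big).
\end{align*}
The convexity behind part (i) of the next lemma is due to Lata\l a and Oleszkiewicz \cite{LO}. Part (ii) rests on a quantitative form of it.

\begin{lem}\label{lem:entropy}
Let $u,\tilde u\ge0$.
\begin{enumerate}
\item $\Psi_n(u)-\Psi_n(\tilde u)\le\int K_n(u)(u-\tilde u)$.
\item $0\le\Psi_n(u)\le\int\Phi(u)$ and, for $n\ge1$,
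\[
\Psi_n(u)-\Psi_{n-1}(u)\ge\frac{\kappa^2}{16}\sum_{i+j=n}\int|D_{(i,j)}u|^2\,\bar u_{i,j}^{\,\kappa-1}.
\]
Where $\bar u_{i,j}=0$, we also have $D_{(i,j)}u=0$, and the integrand is read as zero.
\item If $u\le1$, then $\{K_n(u)>5\}$ is $(\eta,n)$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
For $|b|\le a$, let $J(a,b)=\frac12(\Phi(a+b)+\Phi(a-b))-\Phi(a)$. For $|b|<a$,
\begin{equation}\label{eq:J}
J(a,b)=\frac{\kappa(1+\kappa)}2\int_{-1}^1(1-|s|)\,b^2(a+sb)^{\kappa-1}\dif s .
\end{equation}
If $y$ and $t>0$ are affine functions of a real parameter and $z=yt'/t$, then
\begin{equation}\label{eq:hessian}
\begin{aligned}
(y^2t^{\kappa-1})''&=t^{\kappa-1}\big(2y'^2-4(1-\kappa)y'z+(1-\kappa)(2-\kappa)z^2\big)\\
&\ge\frac{2\kappa}{2-\kappa}\,y'^2t^{\kappa-1}\ge\kappa\,y'^2t^{\kappa-1},
\end{aligned}
\end{equation}
as one sees by minimizing in $z$. In particular, $J$ is convex on the cone $|b|\le a$.

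(i) The term $j=0$ of $\Psi_n(u)$ is $\int\Phi(u_{n,0})$. For $j\ge1$, the $j$-th term equals $\int J(u_{n-j,j-1},u_{n-j,j}-u_{n-j,j-1})$. So $\Psi_n$ is convex, and its gradient at $u$ is $K_n(u)$.

(ii) By continuity, we may assume $u>0$. Telescoping in $i$ shows that $\Psi_n(u)=\sum_{i+j\le n}e_{i,j}$, where
\[
e_{i,j}=\int\big(\Phi(u_{i,j})-\Phi(u_{i-1,j})-\Phi(u_{i,j-1})+\Phi(u_{i-1,j-1})\big).
\]
Let $i,j\ge1$. On a rectangle of generation $(i-1,j-1)$, write
\[
u_{i,j}=a+\alpha\varepsilon_1+(b+\beta\varepsilon_1)\varepsilon_2,
\]
where $\varepsilon_1,\varepsilon_2\in\{\pm1\}$ are the Haar signs in the two variables. There, $a=\bar u_{i,j}$ and $|\beta|=|D_{(i,j)}u|$. The mean of the integrand of $e_{i,j}$ over this rectangle is
\[
\tfrac12\big(\psi(1)+\psi(-1)\big)-\psi(0),\qquad\psi(\xi)=J(a+\xi\alpha,b+\xi\beta).
\]
For $|\xi|,|s|\le1$, the number $a+\xi\alpha+s(b+\xi\beta)$ is a convex combination of the four values of $u_{i,j}$, so it lies in $(0,4a]$. By \eqref{eq:J} and \eqref{eq:hessian}, $\psi''\ge\kappa^2\beta^2a^{\kappa-1}/8$. This gives
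\[
e_{i,j}\ge\frac{\kappa^2}{16}\int|D_{(i,j)}u|^2\,\bar u_{i,j}^{\,\kappa-1}.
\]
If exactly one of $i,j$ is zero, then $e_{i,j}=\int J(\bar u_{i,j},D_{(i,j)}u)$. The same bound then follows from $J(a,b)\ge\kappa b^2a^{\kappa-1}/4$. Finally, $e_{0,0}\ge0$. So all $e_{i,j}$ are non-negative, and their sum over a large square equals $\int\Phi(u)$. This proves (ii).

(iii) Let $Q$ have generation $\bq$ with $q_1+q_2=n$. Regrouping the terms, we find $K_n(u)=\Phi'(u_{q_1,q_2})+X_1+X_2$, where
\begin{align*}
X_1&=\sum_{q_1<i\le n}\big(\Phi'(u_{i,n-i})-\Phi'(u_{i-1,n-i})\big),\\
X_2&=\sum_{q_2<j\le n}\big(\Phi'(u_{n-j,j})-\Phi'(u_{n-j,j-1})\big).
\end{align*}
On $Q$, the function $X_\mu$ depends only on $x_\mu$. Put $s=\lambda/(2+2\kappa)$. Since $\kappa\le1/2$, the function $\exp(s\Phi'(t))=\exp(t^\kappa/(2\kappa))$ is concave on $[0,1]$. By Jensen's inequality,
\[
E^{(1)}_{i-1}\exp\big(s\Phi'(u_{i,n-i})-s\Phi'(u_{i-1,n-i})\big)\le1 .
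\]
Applying this for $i=n,n-1,\dots,q_1+1$ shows that the mean of $e^{sX_1}$ over $Q$ is at most one. The same holds for $e^{sX_2}$. By Fubini's theorem, the mean of $e^{sK_n(u)}$ over $Q$ is at most $e^{\lambda/2}$. As $5s\ge3\lambda/2$, the set $\{K_n(u)>5\}$ has density at most $e^{-\lambda}=\eta$ in $Q$. Generations with $q_1+q_2<n$ follow by averaging.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
We group the points according to the value of $\theta$. Within each group, we delay the end of the strip until the gradient $K_n$ is at most $5$.

\vskip1mm
\noindent\textbf{Step 1:} Let $Y_v=\{x\in Y:\theta(x)=v<\tau(x)\}$, and consider only those $v$ for which $Y_v$ is non-empty. Put $v^*=\min(v+w(v)-1,m+N)$. By \eqref{eq:theta}, $\tau\le v^*$ on $Y_v$. Define decreasing sets $V_{v,n}$, with characteristic functions $u^{v,n}$, by $V_{v,v+1}=Y_v$ and
\[
V_{v,n+1}=V_{v,n}\setminus\big\{\tau\le n,\ K_n(u^{v,n})\le5\big\},\qquad v<n<v^* .
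\]
For all other $n$, let $V_{v,n}$ be empty. Summing by parts and using Lemma \ref{lem:entropy}(i) and (ii), we get
\begin{align*}
\sum_{n=v+1}^{v^*}&\big(\Psi_n(u^{v,n})-\Psi_{n-1}(u^{v,n})\big)\\
&\le\Psi_{v^*}(u^{v,v^*})+\sum_{n=v+1}^{v^*-1}\big(\Psi_n(u^{v,n})-\Psi_n(u^{v,n+1})\big)\\
&\le|V_{v,v^*}|+5\sum_{n=v+1}^{v^*-1}|V_{v,n}\setminus V_{v,n+1}|\le5|Y_v| .
\end{align*}
The sets $Y_v$ are disjoint, so Lemma \ref{lem:entropy}(ii) yields
\begin{equation}\label{eq:energy}
\sum_n\sum_{i+j=n}\sum_v\int|D_{(i,j)}u^{v,n}|^2\,(\bar u^{v,n}_{i,j})^{\kappa-1}\le80\lambda^2|Y| .
\end{equation}

\vskip1mm
\noindent\textbf{Step 2:} For $x\in Y_v$, let $\tau'(x)$ be the largest $n$ with $x\in V_{v,n}$. Elsewhere, let $\tau'=\tau$. By construction, $\tau'\ge\tau$. Suppose that $x\in Y_v$ and $\tau(x)<n\le\tau'(x)$. Then $v<n-1<v^*$, and $x$ was not removed at step $n-1$. Hence $K_{n-1}(u^{v,n-1})(x)>5$ and $v\in\Theta(n-1)$. By Lemma \ref{lem:entropy}(iii), the strip $(\tau,\tau']$ satisfies \eqref{eq:cover}. It is therefore $\delta$-thin, and \eqref{eq:error} gives
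\begin{equation}\label{eq:delay}
\Big|\int_YH_{(\tau,\tau']}f\Big|\le C\delta\|f\|_2|Y|^{1/2}.
\end{equation}

\vskip1mm
\noindent\textbf{Step 3:} The function $u^n=\sum_vu^{v,n}$ is the characteristic function of $Y\cap\{\theta<n\le\tau'\}$, and this set is $(2\delta,n)$-thin. Only indices $v\in\Theta(n)$ contribute to the sum. For $i+j=n$, H\"older's inequality therefore gives
\[
\sum_v(\bar u^{v,n}_{i,j})^{1-\kappa}\le L^\kappa(2\delta)^{1-\kappa}\le2\delta\eta^{-\kappa}=2e\delta .
\]
By the Cauchy--Schwarz inequality in $v$ and \eqref{eq:energy},
\[
\sum_n\sum_{i+j=n}\|D_{(i,j)}u^n\|_2^2\le C\delta\lambda^2|Y| .
\]
Consequently,
\[
\Big|\int_YH_{(\theta,\tau']}f\Big|=\Big|\sum_n\sum_{i+j=n}\langle D_{(i,j)}f,D_{(i,j)}u^n\rangle\Big|\le C\lambda\delta^{1/2}\|f\|_2|Y|^{1/2}.
\]
Together with \eqref{eq:delay}, this proves the lemma.
\end{proof}

\section{Almost everywhere convergence}\label{sec:ae}

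We now transfer the estimates to other expansions. Let $(W_i)$ be one of the following sequences of mutually orthogonal projections in one variable:
\begin{itemize}
\item the spline projections of Section \ref{subsec:splines};
\item on the circle $[0,1)$, the mean $W_0$ and, for $i\ge1$, the Fourier projections onto the frequencies $2^{i-1}\le|\xi|<2^i$;
\item on $\bR$, the Fourier projections onto $2^{i-1}\le|\xi|<2^i$ for $i\in\bZ$.
\end{itemize}
In the last case, $E_i$ averages over the dyadic intervals of length $2^{-i}$ for every $i\in\bZ$. Inequality \eqref{eq:LP} holds in all three cases; for the Fourier projections it is the Littlewood--Paley inequality \cite[Chapter IV]{Stein}. The next lemma is an almost orthogonality statement of a familiar kind (compare \cite{GHS}).

\begin{lem}\label{lem:shift}
For $a\in\bZ$ and $1<p<\infty$, the operator $R_a=\sum_iD_{i+a}W_i$ has norm at most $C2^{-c|a|}$ on $L_p$.
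\end{lem}

\begin{proof}
By \eqref{eq:standard}, which also holds on $\bR$, and by \eqref{eq:LP},
\[
\|R_af\|_p\le C\|(D_{i+a}W_if)_i\|_{p,2}\le C\|(W_if)_i\|_{p,2}\le C\|f\|_p .
\]
By interpolation and orthogonality, it thus suffices to prove
\[
\|D_jW_i\|_{L_2\to L_2}\le C2^{-|i-j|/2}.
\]
We may assume that $|i-j|$ is large.

Let $j>i$ and $g=W_ig$. Poincar\'e's inequality, followed by Markov's inequality on each knot interval or by Bernstein's inequality, gives $\|D_jg\|_2\le\|g-E_{j-1}g\|_2\le C2^{i-j}\|g\|_2$.

For $j<i$, we estimate the adjoint on a step function $\varphi=E_j\varphi$. In the spline case, let $s=\sum_l\varphi(y_l)N_l$, where the $N_l$ are the B-splines of $\mathcal S_{i-1}$, normalized to sum to one, and $y_l$ lies in the support of $N_l$. Then $\varphi-s$ vanishes outside the $k2^{1-i}$-neighbourhoods of the jumps of $\varphi$. In each such neighbourhood, it is bounded by the size of the jump. Hence
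\[
\|W_i\varphi\|_2\le\|\varphi-s\|_2\le C2^{(j-i)/2}\|\varphi\|_2 .
\]
In the Fourier cases, Plancherel's theorem gives
\[
\|W_i\varphi\|_2\le\|\varphi(\cdot+2^{-i-1})-\varphi\|_2\le C2^{(j-i)/2}\|\varphi\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:plane}]
Let $P_\Lambda$ be given by \eqref{eq:P}, with either the spline or the periodic projections. For $\bfa\in\bZ^d$, put $R_\bfa=R^{(1)}_{a_1}\cdots R^{(d)}_{a_d}$. Lemma \ref{lem:shift} shows that
\begin{equation}\label{eq:summable}
\sum_\bfa\|R_\bfa f\|_p\le C\|f\|_p .
\end{equation}
The operator $D_\bj R_\bfa$ equals $D_\bj W_{\bj-\bfa}$ if $\bj\ge\bfa$, and vanishes otherwise. Let $\Lambda[\bfa]$ be the set of $\bj\in\bN_0^d$ such that $\bj\le\bi+\bfa$ for some $\bi\in\Lambda$. Since $\sum_\bj D_\bj=I$ and $\Lambda$ is a lower set,
\begin{equation}\label{eq:transfer}
P_\Lambda f=\sum_\bfa\sum_{\bi\in\Lambda}D_{\bi+\bfa}W_\bi f=\sum_\bfa H_{\Lambda[\bfa]}R_\bfa f .
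\end{equation}
For fixed $\bfa$, the sets $\Lambda_n[\bfa]$ form a chain of finite lower sets. So Theorem \ref{thm:all} follows from Theorem \ref{thm:haar} and \eqref{eq:summable}.

For the standard crosses in the plane, the same computation gives $P_nf=\sum_\bfa H_{n+a_1+a_2}R_\bfa f$, where $H_n=0$ for $n<0$. So Theorem \ref{thm:plane} follows from Theorem \ref{thm:haar2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ae}]
Let $n_l$ be the least $n$ with $\omega_d(n)\ge2^l$, so that $\omega_d(n_{l+1})\le C2^l$. For $n\ge n_l$, we have $P_nf-f=(P_n-I)(f-P_{n_l}f)$. Hence the functions $F_l=\max_{n_l\le n\le n_{l+1}}|P_nf-f|$ satisfy
\[
\|F_l\|_p\le C2^l\|f-P_{n_l}f\|_p .
\]
Under (i), it follows that
\[
\sum_l\|F_l\|_2^2\le C\sum_{n\ge1}\omega_d(n)^2\|P_nf-P_{n-1}f\|_2^2<\infty.
\]
Under (ii), it follows that $\sum_l\|F_l\|_p<\infty$. In both cases, $F_l\to0$ a.e.

For arbitrary $f\in L_2$, part (i) shows that $\sum_n(P_nf-P_{n-1}f)/\omega_d(n)$ converges a.e. The last assertion then follows from Kronecker's lemma.
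\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
On $\bR^d$, let $H_n$ and $S_n$ be the sums of $D_\bi$ and of $W_\bi$, respectively, over all $\bi\in\bZ^d$ with $i_1+\dots+i_d\le n$.

\vskip1mm
\noindent\textbf{Step 1:} Finite linear combinations of tensor product Haar functions are dense in $L_p(\bR^d)$. For such a combination and large $s$, each of its Haar functions is supported in one of the $2^d$ dyadic cubes of side $2^s$ with a vertex at the origin. Mapping these cubes onto $[0,1)^d$ replaces $n$ by $n+ds$. So Theorems \ref{thm:haar} and \ref{thm:haar2} bound the maximum of $|H_nf|$ over any $N+1$ consecutive integers.

As in \eqref{eq:transfer}, we have $S_nf=\sum_\bfa H_{n+a_1+\dots+a_d}R_\bfa f$. This holds first when only finitely many $W_\bi f$ are non-zero, and then for all $f\in L_p$ by continuity. Therefore
\begin{equation}\label{eq:step}
\Big\|\max_{m\le n\le m+N}|S_nf|\Big\|_p\le C\omega_d(N)\|f\|_p,\qquad m\in\bZ .
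\end{equation}

\vskip1mm
\noindent\textbf{Step 2:} The passage to the smooth multiplier is a square function argument, as in \cite{ST}. For $n\in\bZ$ and $1\le s\le2$, let $r_{n,s}$ be the symbol of $Z_{n,s}=T_{s2^{-n}}-\mathfrak m(0)S_n$. It vanishes unless $|\xi_1\cdots\xi_d|\le C2^n$. In the interior of each dyadic frequency block,
\[
|\xi^\alpha\partial_\xi^\alpha r_{n,s}|+|\xi^\alpha\partial_\xi^\alpha\partial_sr_{n,s}|\le C2^{-n}|\xi_1\cdots\xi_d|,\qquad\alpha\in\{0,1\}^d .
\]
Thus $\sum_n\pm r_{n,s}$ and $\sum_n\pm\partial_sr_{n,s}$ satisfy the hypotheses of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Stein}, uniformly in $s$ and in the signs. By Khinchin's inequality,
\[
\Big\|\sup_{n,s}|Z_{n,s}f|\Big\|_p\le\|(Z_{n,1}f)_n\|_{p,2}+\int_1^2\|(\partial_sZ_{n,s}f)_n\|_{p,2}\dif s\le C\|f\|_p .
\]
Every $t\in[a,2^Na]$ has the form $s2^{-n}$, with $n$ in a fixed set of $N+1$ consecutive integers. The theorem now follows from \eqref{eq:step}.
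\end{proof}

\section{Final remarks and open problems}\label{sec:final}

In the plane, the number of levels enters the proof only through the estimate for thin strips. Let $\mathcal N(\delta,N)$ be the largest $L_p$-norm of $H_{(\sigma,\tau]}$ over all $\delta$-thin strips. By Proposition \ref{prop:pointwise}, the maximal operator is bounded on $L_p$ if and only if $\sup_N\mathcal N(\delta,N)<\infty$ for a single $\delta>0$. Our remaining loss is the logarithm of the number of cut points in $\Theta(n)$, and we do not know whether it can be avoided.

Lemma \ref{lem:entropy} is specific to two variables. It uses the sign of a mixed second difference, and the fact that $K_n(u)$ splits on each rectangle of level $n$ into a sum of functions of one variable. We have no substitute for $d\ge3$. The main question left open is the following.

\begin{problem}
Let $d\ge2$ and $1<p<\infty$. Can the factor $\ell_2(N)^{(d-1)/2}$ be omitted from Theorem \ref{thm:all}? In particular, does $P_nf\to f$ hold a.e. for every $f\in L_p[0,1]^d$?
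\end{problem}

\end{document}
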